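\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\begin{document}

\title{Tailored two-photon correlation without fair-sampling:\\ the exact quantum limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly how far postselection can carry a quantum Bell test beyond the Tsirelson bound. Let $\eta$ be the smallest ratio of coincidences to single counts in the test. The largest Clauser-Horne-Shimony-Holt (CHSH) parameter that quantum mechanics allows is $S=4$ for $\eta\le2/3$, $S=8\sqrt{(2\eta-1)(1-\eta)}/\eta$ for $2/3\le\eta\le3/4$, and $S=2\sqrt2/\eta$ for $\eta\ge3/4$. The bound holds for all states and measurements in any dimension, with no assumption on how the loss depends on the settings. It is reached at every $\eta$ by rotating analysers built from three orbital angular momentum (OAM) modes. In particular, three modes give exact Popescu-Rohrlich correlations at $\eta=2/3$, and no quantum device does so at a higher efficiency. We obtain the corresponding exact limit for every chained Bell inequality. With $N$ settings per arm, perfect correlations require a loss of order $1/N^2$ in quantum mechanics, against $1/N$ in local hidden variable theories.
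\end{abstract}

Bell's inequality separates quantum mechanics from local hidden variable (LHV) theories \cite{Bell,CHSH}, and Tsirelson's bound separates it from the stronger no-signalling correlations of Popescu and Rohrlich \cite{Tsirelson,PR}. Both limits can fail when correlations are computed from coincidences alone, because the detected pairs need not be a fair sample \cite{Pearle}. For LHV theories the size of the effect is known: at conditional detection efficiency $\eta$, the CHSH bound rises from $2$ to $4/\eta-2$ \cite{Garg,Larsson}. Romero et al.\ \cite{Romero} showed how easily the quantum limit fails too. By rotating analysers made from eight OAM modes, they observed $S=3.99\pm0.02$ with an ordinary source and untampered detectors. This raises the question of how much loss such a value requires, and hence of what replaces the Tsirelson bound when fair-sampling is dropped. We answer it with a design of analysers and a matching upper bound.

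We treat the CHSH inequality together with its chained extensions \cite{Pearle,BC}. Each of two arms, A and B, has $N\ge2$ settings, and each measurement returns $+1$, $-1$ or no click. We label the settings $k=0,\dots,2N-1$, with even $k$ in arm A and odd $k$ in arm B. The labels are extended to all integers by letting $k+2N$ denote setting $k$ with the outcomes $\pm1$ interchanged. The test uses the $2N$ pairs $(k,k+1)$. If $R_{ij}$ is the probability of outcomes $i,j$ for such a pair, we write
\begin{equation}
p_k=R_{++}+R_{--}+R_{+-}+R_{-+},\qquad C_k=R_{++}+R_{--}-R_{+-}-R_{-+}.
\end{equation}
We assume $p_k>0$. The correlation functions, normalised to the coincidences in the usual way, and the Bell parameter are
\begin{equation}
E_k=\frac{C_k}{p_k},\qquad S=\sum_{k=0}^{2N-1}E_k .
\label{S}
\end{equation}
The interchange of outcomes supplies the customary minus sign in the last term, and $N=2$ is the CHSH case. Throughout, we put
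\begin{equation}
\theta=\frac{\pi}{2N},\qquad c=\cos\theta,\qquad s=\sin\theta .
\end{equation}
Without loss, the maximum of $S$ is $2N-2$ for LHV theories, $2Nc$ for quantum mechanics \cite{Tsirelson,Wehner} and $2N$ for no-signalling theories.

Let $h_k$ be the probability of a click at setting $k$. Following Larsson \cite{Larsson}, we measure efficiency by the smallest probability of a click in one arm given a click in the other, taken over the pairs used in the test:
\begin{equation}
\eta=\min_k\,\min\left\{\frac{p_k}{h_k},\frac{p_k}{h_{k+1}}\right\}.
\label{eta}
\end{equation}
This is a ratio of measured count rates, so it does not require the emission rate of the source. Our main result is that, \emph{for every $N\ge2$ and $0<\eta\le1$, the maximum of $S$ over all quantum states and local measurements with efficiency $\eta$ is $2NF(\eta)$, where}
\begin{equation}
F(\eta)=
\begin{cases}
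1, & \eta\le\eta_0,\\[1mm]
\dfrac{2c\sqrt{(\eta-c^2)(1-\eta)}}{s^2\,\eta}, & \eta_0\le\eta\le\eta_1,\\[3mm]
c/\eta, & \eta\ge\eta_1,
\end{cases}
\qquad
\eta_0=\frac{2c^2}{1+c^2},\quad \eta_1=\frac{1+c^2}{2}.
\label{main}
\end{equation}
The dimension is arbitrary, and the rates $h_k$ and $p_k$ may vary from setting to setting. For $N=2$ we have $\eta_0=2/3$ and $\eta_1=3/4$, which gives the formulas in the abstract. Table~\ref{tab} lists some values.

\begin{table}[h]
\centering
\begin{tabular}{lcccccc}
\hline
$\eta$ & $2/3$ & $0.70$ & $0.75$ & $0.80$ & $0.90$ & $1$\\
\hline
LHV maximum \cite{Larsson} & 4 & 3.714 & 3.333 & 3 & 2.444 & 2\\
Quantum maximum, from (\ref{main}) & 4 & 3.959 & 3.771 & 3.536 & 3.143 & 2.828\\
\hline
\end{tabular}
\caption{The largest postselected CHSH parameter at conditional efficiency $\eta$.}
\label{tab}
\end{table}

Values above the Tsirelson bound have also been produced by discarding transverse positions \cite{Tasca}, by polarisation-dependent loss \cite{Ringbauer} and by controlling detectors \cite{Gerhardt}. The closest theoretical work is that of Berry et al.\ \cite{Berry}, who gave a condition on the loss that preserves the Tsirelson bound, and a two-qubit scheme that exceeds it. Related conditions for fair-sampling appear in \cite{Dada,Orsucci}. The LHV limits under postselection are known for the CHSH and chained inequalities \cite{Larsson,CLR,Branciard}; in particular, an LHV model already reaches $S=4$ at $\eta=2/3$. Laplante et al.\ \cite{Laplante} introduced the best success probability of a quantum strategy that may abort, as a tool in communication complexity. Gigena et al.\ \cite{Gigena} found exact quantum optima for a different problem, in which missing clicks are assigned an outcome instead of being discarded. To our knowledge, the quantum maximum of (\ref{S}) at given efficiency has not been determined before, even for $N=2$.

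We begin with the analysers that attain (\ref{main}). As in \cite{Romero}, we take photon pairs with anticorrelated OAM \cite{Mair} and choose a setting by rotating a fixed superposition of modes. A rotation by $\varphi$ multiplies the mode $|\ell\rangle$ by $e^{i\ell\varphi}$. We need only $\ell=0,\pm1$, and the state
\begin{equation}
|\Psi_t\rangle=\frac{t\,|0\rangle_A|0\rangle_B+|1\rangle_A|{-1}\rangle_B+|{-1}\rangle_A|1\rangle_B}{\sqrt{t^2+2}},\qquad c\le t\le1 .
\label{state}
\end{equation}
Further terms $|\ell\rangle_A|{-\ell}\rangle_B$ in the source would multiply all click probabilities by a common factor, leaving $S$ and $\eta$ unchanged. For $0\le r\le1$, the analyser states in arms A and B are
\begin{equation}
\begin{aligned}
|a(\varphi)\rangle&=\tfrac{1}{\sqrt2}\,|0\rangle+\tfrac12\sqrt{1+r}\;e^{i\varphi}|1\rangle+\tfrac12\sqrt{1-r}\;e^{-i\varphi}|{-1}\rangle,\\
|b(\varphi)\rangle&=\tfrac{1}{\sqrt2}\,|0\rangle+\tfrac12\sqrt{1-r}\;e^{i\varphi}|1\rangle+\tfrac12\sqrt{1+r}\;e^{-i\varphi}|{-1}\rangle.
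\end{aligned}
\label{analysers}
\end{equation}
A rotation by $\pi$ takes each of these to an orthogonal state. At setting $k$, the outcome $+1$ is the projection onto the state at angle $k\theta$, and $-1$ is the projection onto the state at angle $k\theta+\pi$. The remaining direction gives no click. Since $2N\theta=\pi$, this agrees with our labelling.

The two-photon amplitude at relative orientation $\Delta$ is
\begin{equation}
\langle a(\varphi)|\langle b(\varphi+\Delta)|\Psi_t\rangle=\frac{t+\cos\Delta+ir\sin\Delta}{2\sqrt{t^2+2}} .
\end{equation}
For neighbouring settings, $\Delta=\pm\theta$ for equal outcomes and $\Delta=\pi\pm\theta$ for opposite outcomes. For every $k$ we therefore have
\begin{equation}
h_k=\frac{t^2+1}{t^2+2},\qquad p_k=\frac{t^2+c^2+r^2s^2}{t^2+2},\qquad C_k=\frac{2ct}{t^2+2},
\end{equation}
and so
\begin{equation}
\eta=\frac{t^2+c^2+r^2s^2}{t^2+1},\qquad \frac{S}{2N}=\frac{2ct}{t^2+c^2+r^2s^2}.
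\label{family}
\end{equation}
Take first $t=1$. As $r$ runs from $0$ to $1$, $\eta$ runs from $\eta_1$ to $1$, and $S=2Nc/\eta$. Next take $r=0$. As $t$ runs from $c$ to $1$, $\eta$ runs from $\eta_0$ to $\eta_1$. Here $t^2=(\eta-c^2)/(1-\eta)$, and substitution shows that the middle branch of (\ref{main}) is
\begin{equation}
\eta=\frac{t^2+c^2}{t^2+1},\qquad F(\eta)=\frac{2ct}{t^2+c^2}.
\label{param}
\end{equation}
At $t=c$ this gives $S=2N$. Adding uniform detector loss then lowers $\eta$ without changing $S$. Every point of (\ref{main}) is thus attained.

These analysers fail fair-sampling for the reason identified in \cite{Romero,Dada}: the plane spanned by the two channels turns with the analyser. Nevertheless, the single and total coincidence rates are the same at all settings used, and the outcomes in each arm are unbiased. For $N=2$, $r=0$ and $t=1/\sqrt2$, the postselected data are exactly those of a Popescu-Rohrlich box, at $\eta=2/3$. With two modes, two orthogonal channels would span the whole space and the Tsirelson bound would apply, so three is the smallest number of modes for analysers of this kind.

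For comparison, consider the coefficients $b_\ell$ quoted in \cite{Romero} and the flat OAM spectrum assumed there. The conditional probability of equal outcomes is $|\sum_\ell b_\ell^2\cos\ell\Delta|^2$, and that of opposite outcomes is the same expression at $\Delta+\pi/2$. These give $S\approx3.99$ at an analyser spacing of $\pi/6$, where $\eta\approx0.40$. Three modes improve on this even if the spectrum must stay flat. Set $t=1$ and $r=0$, and multiply the $|0\rangle$ component of each analyser state by $\sqrt c$. The amplitude becomes $(c+\cos\Delta)/(2\sqrt3)$ and $h_k=(1+c)/3$, so for $N=2$ we obtain $S=4$ at $\eta=2-\sqrt2\approx0.59$.

We now prove that no quantum experiment exceeds (\ref{main}). For $\eta\le\eta_0$ there is nothing to show. For the other two branches we construct a sum of squares, a method used in \cite{NPA,Supic} for lossless tests. By purifying the state and adding local ancillas, we may assume that the state is a vector $\psi$ and that all measurements are projective. Setting $k$ is then described by a Hermitian operator $T_k$ with spectrum in $\{0,\pm1\}$, where $0$ means no click, and $\Pi_k=T_k^2$ is the projector onto a click. We have $T_{k+2N}=-T_k$, and $T_k$ commutes with $T_{k\pm1}$. In this notation,
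\begin{equation}
h_k=\langle\Pi_k\rangle,\qquad p_k=\langle\Pi_k\Pi_{k+1}\rangle,\qquad C_k=\langle T_kT_{k+1}\rangle .
\end{equation}
We denote the sums of these quantities over $k=0,\dots,2N-1$ by $H$, $P$ and $C$, respectively.

Consider sequences of vectors $x=(x_k)$ with $x_{k+2N}=-x_k$, with the real inner product $(x,y)=\sum_{k=0}^{2N-1}\mathrm{Re}\,\langle x_k|y_k\rangle$. On these sequences define
\begin{equation}
(Zx)_k=\tfrac12(x_{k+1}+x_{k-1}),\qquad (Dx)_k=\tfrac12(x_{k+1}-x_{k-1}).
\end{equation}
The operator $Z$ is symmetric and $D$ is antisymmetric. They commute, and $Z^2-D^2=1$. The shift $k\mapsto k+1$ has eigenvalues $e^{i(2j+1)\theta}$, so $Z$ has eigenvalues $\cos[(2j+1)\theta]$ and
\begin{equation}
-c\le Z\le c .
\label{spec}
\end{equation}
The upper inequality is the origin of the lossless bound $2Nc$ \cite{Wehner}.

We use three such sequences:
\begin{equation}
\begin{gathered}
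\tau_k=T_k\psi,\\
\mu_k=\tfrac12(T_{k+1}+T_{k-1})(1-\Pi_k)\psi,\qquad
\nu_k=\tfrac12(T_{k+1}-T_{k-1})(1-\Pi_k)\psi .
\end{gathered}
\end{equation}
The last two describe a click in one arm without a click in the other. By the parallelogram law, $\|\mu_k\|^2+\|\nu_k\|^2=\tfrac12(h_{k+1}-p_k+h_{k-1}-p_{k-1})$. Hence
\begin{equation}
(\tau,\tau)=H,\qquad(\tau,Z\tau)=C,\qquad(\mu,\mu)+(\nu,\nu)=H-P .
\label{norms}
\end{equation}
The projector $\Pi_k$ annihilates $\mu_k$ and $\nu_k$. On the other hand, its range contains $\tau_k$ and the four vectors
\begin{equation}
\begin{aligned}
(Z\tau-\mu)_k&=\tfrac12\Pi_k(T_{k+1}+T_{k-1})\psi, &
(Z\mu-D\nu)_k&=\tfrac12T_k(2-\Pi_{k+1}-\Pi_{k-1})\psi,\\
(D\tau-\nu)_k&=\tfrac12\Pi_k(T_{k+1}-T_{k-1})\psi, &
(D\mu-Z\nu)_k&=\tfrac12T_k(\Pi_{k-1}-\Pi_{k+1})\psi .
\end{aligned}
\end{equation}
All five are therefore orthogonal to both $\mu_k$ and $\nu_k$. Summing over $k$ gives
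\begin{equation}
\begin{gathered}
(\mu,\tau)=0,\qquad(\mu,Z\tau)=(\mu,\mu),\qquad(\nu,D\tau)=(\nu,\nu),\\
(\mu,D\nu)=(\mu,Z\mu),\qquad(\nu,D\mu)=(\nu,Z\nu).
\end{gathered}
\label{orth}
\end{equation}
Since $D$ is antisymmetric, the last two relations imply
\begin{equation}
(\mu,Z\mu)+(\nu,Z\nu)=0 .
\label{zero}
\end{equation}

Fix $t$ with $c<t<1$, and define $m\in(0,1)$ by $t^2=1-s^2m^2$. By (\ref{spec}), the operator $K=c-tZ$ is positive and invertible. Put
\begin{equation}
X=\tau+m\mu+cm^2K^{-1}D\nu .
\end{equation}
The relations (\ref{orth}) give $(\mu,K\tau)=-t(\mu,\mu)$, $(\tau,D\nu)=-(\nu,\nu)$ and $(\mu,D\nu)=(\mu,Z\mu)$. Using these and $-D^2=1-Z^2$, we expand
\begin{equation}
\begin{aligned}
(X,KX)=(\tau,K\tau)&+\bigl(\mu,[m^2K-2mt+2cm^3Z]\,\mu\bigr)\\
&+\bigl(\nu,[c^2m^4(1-Z^2)K^{-1}-2cm^2]\,\nu\bigr).
\end{aligned}
\label{expand}
\end{equation}
The quantity that we wish to bound is $Q=c(1-m^2)H+cm^2P-tC$. By (\ref{norms}) and (\ref{zero}),
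\begin{equation}
Q=(\tau,K\tau)+m^2\bigl(\mu,[tZ-c]\,\mu\bigr)+m^2\bigl(\nu,[tZ-c]\,\nu\bigr).
\label{Q}
\end{equation}
Subtract (\ref{expand}) from (\ref{Q}). The operator acting on $\mu$ becomes $2m(t-cm)(1+mZ)$. The operator acting on $\nu$ becomes $m^2[c^2-t^2Z^2-c^2m^2(1-Z^2)]K^{-1}$, which factorises because $t^2-c^2m^2=1-m^2$. We obtain the identity
\begin{equation}
Q=(X,KX)+2m(t-cm)\bigl(\mu,[1+mZ]\,\mu\bigr)+m^2(1-m^2)\bigl(\nu,[c^2-Z^2]K^{-1}\nu\bigr).
\label{sos}
\end{equation}
Each term is non-negative, by (\ref{spec}) and $t>cm$. Every quantum experiment therefore satisfies
\begin{equation}
tC\le c(1-m^2)H+cm^2P .
\label{key}
\end{equation}

Inequality (\ref{key}) concerns summed rates, whereas $S$ normalises each pair of settings separately. We must show that unequal rates bring no advantage. Let $\eta_0<\eta<\eta_1$, choose $t$ according to (\ref{param}), and write $F=F(\eta)$ and $\alpha=c(1-m^2)/\eta$. From $m^2=(1-t^2)/s^2$ and (\ref{param}) we find
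\begin{equation}
\alpha=\frac{c(t^2-c^2)(t^2+1)}{s^2(t^2+c^2)},\qquad \alpha+cm^2=tF,\qquad 1-F=\frac{(t-c)^2}{t^2+c^2}.
\label{alpha}
\end{equation}
Let $\bar p=\max_kp_k$ and $\delta=\bar p-\min_kp_k$. Definition (\ref{eta}) gives $\eta h_k\le\min\{p_{k-1},p_k\}$. The sequence $p_k$ is periodic, so
\begin{equation}
\eta H\le P-\tfrac12\sum_k|p_k-p_{k-1}|\le P-\delta .
\end{equation}
With (\ref{key}) and (\ref{alpha}), this yields $tC\le tFP-\alpha\delta$. Since $E_k\le1$ and $P\ge2N(\bar p-\delta)$, it follows that
\begin{equation}
\begin{aligned}
t\bar p\,(2N-S)&\ge t\sum_kp_k(1-E_k)=t(P-C)\\
&\ge t(1-F)P+\alpha\delta\\
&\ge 2Nt(1-F)\,\bar p+[\alpha-2Nt(1-F)]\,\delta .
\end{aligned}
\label{unequal}
\end{equation}
The coefficient of $\delta$ is positive. Indeed, using $t+c\ge2c$, $t^2+1\ge2t$, $t-c\le s^2$, $c\ge s$ and $s\le\theta$,
\begin{equation}
\frac{\alpha}{t(1-F)}=\frac{c(t+c)(t^2+1)}{s^2\,t\,(t-c)}\ge\frac{4c^2}{s^4}\ge\frac{4}{\theta^2}=\frac{16N^2}{\pi^2}>2N .
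\end{equation}
Hence (\ref{unequal}) gives $S\le2NF$, which proves the middle branch.

For the last branch, let $\eta\ge\eta_1$. We apply the lossless argument to the unit vectors $n_k=\tau_k/\sqrt{h_k}$. Put $x_k=\mathrm{Re}\,\langle n_k|n_{k+1}\rangle$ and $w_k=p_k/\sqrt{h_kh_{k+1}}$. Then $E_k=x_k/w_k$ with $\eta\le w_k\le1$, and (\ref{spec}) gives $\sum_kx_k=(n,Zn)\le2Nc$. If no $x_k$ is negative, then $S\le2Nc/\eta$, as required. If some $x_k$ is negative, then $S<2N-1$. This is below $2Nc$ for $N\ge3$, because $2N(1-c)\le\pi^2/(4N)<1$. For $N=2$, two negative terms give $S<2$. The only remaining case is $N=2$ with exactly one negative term, which we may take to be $x_3$. Then $E_3\le x_3$. Writing $y=\mathrm{Re}\,\langle n_0|n_2\rangle$ and using $n_4=-n_0$, the Cauchy-Schwarz inequality gives
\begin{equation}
\begin{aligned}
\eta S\le x_0+x_1+x_2+\eta x_3&\le\|n_0+n_2\|+\|n_2-\eta n_0\|\\
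&=\sqrt{2+2y}+\sqrt{1+\eta^2-2\eta y}\;\le\sqrt{(1+\eta)^3/\eta}.
\end{aligned}
\end{equation}
The convex function $(1+\eta)^3-8\eta$ is non-positive at $\eta=3/4$ and at $\eta=1$, and hence between them. Thus $\eta S\le2\sqrt2$, and the proof of (\ref{main}) is complete.

We can now compare the quantum and local limits. For $N=2$, the quantum maximum lies strictly above $4/\eta-2$ whenever $\eta>2/3$. On the middle branch this follows from
\begin{equation}
4(2\eta-1)(1-\eta)-(1-\eta/2)^2=\tfrac14(3\eta-2)(10-11\eta)>0,
\end{equation}
and on the last branch it follows from $2\sqrt2>4-2\eta$. Yet the two curves reach $S=4$ at the same point. Entanglement therefore helps to imitate a noisy Popescu-Rohrlich box, but it does not raise the efficiency at which a perfect one can be imitated.

Longer chains behave differently. To compare them at our definition of $\eta$, we recall the local bound of \cite{CLR} in terms of summed rates. In a deterministic local model, $H$ counts the settings that click and $P$ counts the neighbouring pairs that both click. If all settings click, then $H=P=2N$ and $C\le2N-2$. If some but not all click, then $C\le P\le\min\{H-1,2N-2\}$. In these cases, and trivially if none click,
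\begin{equation}
C\le(1-1/N)(2H-P),
\end{equation}
and this inequality survives averaging over the hidden variable. Perfect correlations mean $C=P$, so an LHV model needs $\eta\le P/H\le(2N-2)/(2N-1)$. Equality is reached when one randomly chosen setting stays silent \cite{CLR}. The smallest loss $1-\eta$ compatible with $S=2N$ is therefore
\begin{equation}
\frac{1}{2N-1}\quad\text{(LHV)},\qquad\qquad \frac{s^2}{1+c^2}\sim\frac{\pi^2}{8N^2}\quad\text{(quantum)}.
\end{equation}
The quantum loss is the smaller exactly when $Ns^2<1$, that is, for every $N\ge3$. For $N=3$, the analysers (\ref{analysers}) give perfect chained correlations at $\eta=6/7$, while local models stop at $\eta=4/5$. These data have no local explanation even when the discarded events are taken into account.

Our bound also limits what postselected nonlocal boxes can offer. For $N=2$, the fidelity $(S+4)/8$ with a Popescu-Rohrlich box can exceed the threshold $(3+\sqrt6)/6\approx90.8\%$ of Brassard et al.\ \cite{Brassard} precisely when $\eta<\sqrt3/2$. A value $S=3.99$ implies $\eta<0.683$, whatever the apparatus. For a perfect box we can also bound the absolute yield. Put $C=P$ in (\ref{key}) and note that $t-cm^2=(1-m^2)[c+s^2/(t+c)]$. Dividing by $1-m^2$ and letting $t\to c$ gives $P\le\eta_0H$. Since $h_k+h_{k+1}-p_k\le1$, we also have $2H-P\le2N$. Together these give $P/(2N)\le c^2$. For $N=2$, at most half of the emitted pairs, averaged over the settings, can therefore be kept as a perfect box. The local model above already keeps one half.

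In conclusion, we have found the exact replacement for the Tsirelson bound in CHSH and chained Bell tests that do not satisfy fair-sampling. It depends only on the measured ratio of coincidences to single counts, and one family of three-mode OAM analysers attains it at every efficiency. The near-maximal value of Romero et al.\ can thus be made exactly $4$, with fewer modes and at the highest efficiency that quantum mechanics permits. The analysers are a theoretical design, and we have not determined the optimum when the efficiencies of the two arms are prescribed separately, or when the absolute detection probability is prescribed as well. For an experiment viewed as a black box, (\ref{main}) gives a direct test: a value of $S$ above $2NF(\eta)$ cannot be explained by unfair sampling of any quantum system.

\end{document}
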